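\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LG}{\mathcal{G}}
\newcommand{\LK}{\mathcal{K}}
\newcommand{\LM}{\mathcal{M}}
\newcommand{\LQ}{\mathcal{Q}}
\newcommand{\LC}{\mathcal{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniform Spanning Tree on the Torus:\\ The Law of the Three Dual Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
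\maketitle

\begin{abstract}
The dual of a spanning tree of a graph on the torus contains three cycles. In his 2006 ICM address, Schramm asked for the limiting law of their homotopy classes under the uniform spanning tree (UST). We solve this problem for every flat torus and every doubly periodic planar network. The limit exists, depends only on the conformal modulus $\tau$, and is an explicit series. In particular, on $\C/(\Z+\tau\Z)$ the probability that one of the cycles is horizontal converges to
\[
|\eta(\tau)|^{-6}\sum_{n\ge1}(-1)^{n+1}n^2e^{-\pi n^2\Im\tau/2},
\]
where $\eta$ is the Dedekind function. The proof rests on a new discrete observable, which gives an exact formula on every weighted triangulation of the torus.
\end{abstract}

\tableofcontents

\section{Introduction}

The uniform spanning tree (UST) and the loop-erased random walk (LERW) are the models for which Schramm devised SLE~\cite{Sch00}. In a simply connected domain with Dobrushin boundary conditions, the Peano curve of the UST converges to $\mathrm{SLE}_8$~\cite{LSW04}. With more marked points the domain has conformal moduli, and one wants the law of the tree as a function of them. Han, Liu and Wu~\cite{HLW20} treated topological rectangles, where the Peano curves converge to hypergeometric $\mathrm{SLE}_8$ and the end points of the crossing branch have an explicit density. Liu, Peltola and Wu~\cite{LPW25} treated polygons and found the probabilities of all the ways in which the Peano curves can connect the marked points. In these works the explicit formulas come from discrete observables built from the Laplacian.

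The simplest closed surface with a modulus is the torus. Here the tree has a topological type even without marked points: its dual graph contains three cycles, none of them contractible. In~\cite[Problem~6.2]{Sch07}, Schramm asked for the distribution of their homotopy classes, for the square torus and, if possible, as a function of the shape of the torus. We are not aware of an earlier solution. The goal of this article is to give one.

\subsection{Uniform spanning tree (UST) on the torus}

\paragraph{Periodic networks.}
Let $\LG$ be a simplicial triangulation of the plane, invariant under a lattice $\Gamma\subset\C$. It carries $\Gamma$-invariant conductances $c_e\ge0$, and we assume that the edges with $c_e>0$ connect all the vertices. Edges of conductance zero serve to triangulate larger faces. For instance, $\Z^2$ is obtained by giving conductance one to its edges and conductance zero to one diagonal of each square. After a linear change of coordinates, we assume that the random walk on $\LG$ has scalar limiting covariance. For the square, triangular and hexagonal lattices this is the usual embedding.

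\paragraph{Discrete tori.}
Fix $\tau$ with $t:=\Im\tau>0$. We consider a sequence of sublattices $\Lambda_N=\Z\omega_1+\Z\omega_2\subset\Gamma$ with
\begin{equation}\label{eqn::tori}
N:=|\omega_1|\to\infty,\qquad \omega_2/\omega_1\to\tau .
\end{equation}
Sending $(\omega_1,\omega_2)$ to $(1,\tau)$ identifies the homotopy classes of closed curves on $\C/\Lambda_N$ with the points of $\Z+\tau\Z$. The UST on $\LG/\Lambda_N$ is the spanning tree $T$ chosen with probability $c^T/Z$, where $c^T=\prod_{e\in T}c_e$ and $Z$ is the normalizing constant.

\paragraph{The three cycles.}
Let $T^*$ consist of the dual edges that do not cross $T$. It contains exactly three simple cycles, and their classes are of the form $\pm a,\pm b,\pm c$, where $(a,b)$ is a basis of the lattice and $a+b+c=0$ (Lemma~\ref{lem::core}). We call such a set a \emph{triple} and write it as $\{a,b,c\}$, with vectors taken up to sign. We denote by $\LC(T)$ the triple of $T$, and by $\LC_N$ the triple of the UST on $\LG/\Lambda_N$. Equivalently, the Peano curve of $T$ bounds a disc whose lifts tile the plane like hexagons, and $\LC(T)$ lists the translations that take a tile to its six neighbours.

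\subsection{The law of the three cycles}

Let $\eta(\tau)=e^{\ii\pi\tau/12}\prod_{n\ge1}(1-e^{2\ii\pi n\tau})$. For $v,a,b\in\Z+\tau\Z$, define
\begin{equation}\label{eqn::varpi}
\varpi(v)=\frac{\sqrt2}{\pi\,t^{3/2}|\eta(\tau)|^6}\left(\frac{\pi|v|^2}{t}-1\right)e^{-\pi|v|^2/(2t)},
\qquad
S(a,b)=\sum_{i,j\ge1\text{ odd}}\varpi(ia+jb).
\end{equation}

\begin{theorem}\label{thm::triple}
For every periodic network and every sequence of tori as in~\eqref{eqn::tori}, the law of $\LC_N$ converges in total variation. For every basis $(a,b)$ of $\Z+\tau\Z$ and $c=-a-b$,
\[
\lim_{N\to\infty}\PP\big[\LC_N=\{a,b,c\}\big]=1-S(a,-b)-S(b,-c)-S(c,-a).
\]
\end{theorem}

Thus the limit does not depend on the network, and it depends on the torus only through its conformal structure. We deduce Theorem~\ref{thm::triple} from the probability that a given class appears.

\begin{theorem}\label{thm::class}
In the same setup, for every primitive $h\in\Z+\tau\Z$,
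\begin{equation}\label{eqn::class}
\lim_{N\to\infty}\PP[h\in\LC_N]=\sum_{n\ge1\text{ odd}}\varpi(nh).
\end{equation}
For the horizontal class $h=1$, this is
\begin{equation}\label{eqn::horizontal}
\lim_{N\to\infty}\PP[1\in\LC_N]=\frac{1}{|\eta(\tau)|^6}\sum_{n\ge1}(-1)^{n+1}n^2e^{-\pi n^2t/2}.
\end{equation}
\end{theorem}

Both theorems are proved in Section~\ref{sec::convergence}. On $\Z^2$ the dual vertices have degree four, so the dual graph may have a figure eight as its core, and then $\LC_N$ depends on the auxiliary diagonals. The next statement, proved in Appendix~\ref{app::eight}, shows that this does not affect the limit.

\begin{proposition}\label{prop::eight}
For the UST on $\Z^2/\Lambda_N$, with probability $1-O(N^{-1/2})$ the dual graph in the square lattice contains exactly three simple cycles, and their classes form $\LC_N$.
\end{proposition}

The series converge very quickly. On the square torus $\tau=\ii$, the limiting probabilities are as follows, to six decimal places.
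\begin{center}
\begin{tabular}{lc}
triple & probability\\ \hline
each of $\{1,\ii,1+\ii\}$ and $\{1,\ii,1-\ii\}$ & $0.474992$\\
each of the four images of $\{1,1+\ii,2+\ii\}$ under the symmetries of $\Z^2$ & $0.012494$\\
all other triples together & $0.000041$
\end{tabular}
\end{center}
On the hexagonal torus $\tau=e^{\ii\pi/3}$, the three shortest classes appear together with probability $0.7274\ldots$.

Formula~\eqref{eqn::horizontal} has two notable features. First, the modulus $\Re\tau$ enters only through $|\eta(\tau)|$. Second, the probability that there is no horizontal cycle is asymptotic to $4e^{-3\pi t/2}$ as $t\to\infty$. This is $4e^{-2\pi tx}$ with $x=3/4$, the exponent for LERW to pass through a point.

\subsection{Discrete observable}

Much is known about \emph{disjoint} cycles on the torus. The determinant of the twisted Laplacian counts cycle-rooted spanning forests~\cite{For93,Ken11}. This gives the limiting law of their homology and of the related dimer height change~\cite{Ken11,BdT09,DG15,KSW16}, and scaling limits for the cycles themselves~\cite{KK17,BLR24}. The analogous laws for critical loop models go back to~\cite{DFSZ87,Pin94}. These results do not give the law of $\LC(T)$. The three cycles of $T^*$ overlap, and a tree has no cycle to carry a holonomy. Adding an edge to the tree creates one, but then each class is weighted by the length of a branch, which is of order $N^{5/4}$.

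We look instead at a branch point of $T^*$. As in the work of Kenyon and Wilson on groves on surfaces~\cite{KW15}, we cut a small hole and consider the ways in which the configuration outside connects the boundary of the hole. Six strands of Peano curves leave a triangular hole. We construct a function $\LQ(k)$ of a twist $k\in\R^2$ that vanishes on all connection patterns in which some strand is contractible. It is a sum over faces of explicit polynomials in the entries of two inverse matrices; see~\eqref{eqn::observable}.

\begin{theorem}\label{thm::exact}
Let $\Lambda\subset\Gamma$ be a sublattice such that $\LG/\Lambda$ is a simplicial triangulation of the torus. Then
\begin{equation}\label{eqn::exact}
\LQ(k)=2\sum_Tc^T\Big(1+\sum_{h\in\LC(T)}\cos(k\cdot h)\Big)+\sum_h\sin^2(k\cdot h)\,R_h\big(\cos(k\cdot h)\big).
\end{equation}
Here $h$ runs over primitive vectors of $\Lambda$ up to sign, and the $R_h$ are polynomials, only finitely many of them nonzero. Consequently, for every primitive $h$,
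\begin{equation}\label{eqn::exactproba}
\PP[h\in\LC(T)]=\frac{I_h(0)-I_h(\pi)}{4Z},
\end{equation}
where $I_h(\theta)$ is the average of $\LQ$ over the line $\{k:k\cdot h=\theta\}$.
\end{theorem}

Since we may take $\Gamma=\Lambda$, no periodicity is needed in this theorem. It is proved in Section~\ref{sec::observable}.

The proof combines two linear systems. One is the Cauchy--Riemann operator behind Temperley's bijection~\cite{KPW00}. The other acts on functions on corners, and its determinant expands over Peano loops. It is a version of the free-fermion description of dense loops at $c=-2$; see~\cite{BKW76,RS01}. Comparing the holonomies $+1$ and $-1$ to isolate a topological event is a device from the study of LERW~\cite{Ken00,Law14}. The new ingredient is the alternating form $Q$ of Section~\ref{subsec::definition}, which uses both systems at once.

\section{Preliminaries}

\paragraph{Notations.}
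Let $\Lambda\subset\Gamma$ be a sublattice, and let $V,E,F$ be the vertices, edges and faces of $G=\LG/\Lambda$. Note that $|V|+|F|=|E|$. For $\omega\subset E$ we put $c^\omega=\prod_{e\in\omega}c_e$. We write $w(\theta)=2-2\cos\theta$. For linear forms, $(\alpha\wedge\beta)(g,g')=\alpha(g)\beta(g')-\alpha(g')\beta(g)$, and similarly in higher degree.

\paragraph{Twisted functions.}
For $k\in\R^2$ let $\chi(v)=e^{\ii k\cdot v}$, and let $\Lambda^\perp$ be the lattice of those $k$ for which $\chi=1$ on $\Lambda$. A function $\varphi$ on the vertices, faces or corners of $\LG$ is \emph{twisted} if $\varphi(\cdot+v)=\chi(v)\varphi$ for all $v\in\Lambda$. Unless stated otherwise, $k\notin\Lambda^\perp$.

\paragraph{Twisted Laplacian.}
Let $D(k)$ be the determinant of the operator $u\mapsto\sum_{v'\sim v}c_{vv'}(u(v)-u(v'))$ on twisted functions on vertices. It is positive, because a twisted function of zero energy is constant and hence zero. Forman's theorem~\cite{For93} (see also~\cite{Ken11}) states that, as polynomials in the conductances,
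\begin{equation}\label{eqn::forman}
D(k)=\sum_{\omega\subset E}c^\omega W(\omega).
\end{equation}
Here $W(\omega)=\prod_Cw(k\cdot[C])$ if every component of $(V,\omega)$ contains exactly one cycle $C$, of class $[C]\in\Lambda$, and $W(\omega)=0$ otherwise.

\paragraph{The dual graph of a tree.}
For a spanning tree $T$ and an oriented edge $e$, let $[e]\in\Lambda$ be the class of the closed path made of $e$ and the path in $T$ between its end points.

\begin{lemma}\label{lem::core}
The graph $T^*$ contains exactly three simple cycles, and their classes form a triple $\LC(T)$. There are exactly two faces whose three edges all have $[e]\ne0$. For each of them, the three classes $[e]$ form $\LC(T)$.
\end{lemma}
\begin{proof}
The complement of $T$ is a punctured torus that retracts onto $T^*$. So $T^*$ is connected and $H_1(T^*)\to\Lambda$ is an isomorphism. The degrees in $T^*$ are at most three, and two disjoint cycles cannot generate $\Lambda$. Hence, after removing hanging trees, $T^*$ consists of two vertices joined by three disjoint paths. This gives the first claim.

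The intersection number of $[e]$ with a cycle of $T^*$ is the signed number of times that the cycle crosses $e$. So $[e]=0$ unless $e$ crosses one of the three paths. In that case $[e]$ is, up to sign, the class of the cycle formed by the other two.
\end{proof}

\paragraph{Arcs on the one-holed torus.}
Let $\Sigma$ be a torus minus an open disc. A simple arc in $\Sigma$ with end points on $\partial\Sigma$ closes up through the disc to a simple closed curve. If that curve is contractible, we call the arc \emph{trivial}; it then cuts off a disc from $\Sigma$. Otherwise we call the arc \emph{essential}, and its primitive class, up to sign, is its \emph{slope}.

\begin{lemma}\label{lem::arcs}
Two disjoint essential arcs either have the same slope and are the long sides of a rectangle in $\Sigma$, or their slopes form a basis, their end points alternate on $\partial\Sigma$, and their complement is a disc.
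\end{lemma}
\begin{proof}
Cutting along the first arc gives an annulus. If the second arc joins its two boundary circles, we are in the second case. Otherwise the second arc cuts off a disc from the annulus. Since the arc is essential, the boundary of this disc contains a copy of the first arc, and we are in the first case.
\end{proof}

\section{UST on the torus: discrete observable}\label{sec::observable}

\subsection{Functions on corners}

A \emph{corner} is a pair $(v,f)$ made of a vertex and a face containing it. Let $\LM$ be the space of twisted functions on corners. Let $\LK$ be the space of pairs $(u,u^*)$ of twisted functions on vertices and on faces. Their dimensions are $2|E|$ and $|E|$. Define
\[
\iota:\LK\to\LM,\qquad \iota(u,u^*)(v,f)=u(v)+u^*(f).
\]
For each $e\in E$ choose a lift and an orientation. Say that it goes from $v$ to $v'$, with the face $f_l$ on its left and $f_r$ on its right. Define linear forms on $\LM$ by
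\begin{align*}
\pi_e(\varphi)&=\varphi(v',f_l)-\varphi(v,f_l),&
\delta_e(\varphi)&=\varphi(v,f_l)-\varphi(v,f_r),\\
\rho_e(\varphi)&=\varphi(v',f_l)-\varphi(v,f_l)-\varphi(v',f_r)+\varphi(v,f_r),&
\kappa_e&=c_e\pi_e-\delta_e .
\end{align*}
On $\iota\LK$, the equation $\kappa_e=0$ is the discrete Cauchy--Riemann equation. We consider the two square systems
\[
K=(\kappa_e\circ\iota)_{e\in E}:\LK\to\C^E,\qquad M=(\rho_e,\kappa_e)_{e\in E}:\LM\to\C^E\times\C^E,
\]
written as matrices by choosing one lift of each vertex, face and corner.

\paragraph{Strands.}
Given a set of edges $\omega$, join the four corners around each edge in pairs, as follows. If $e\in\omega$, join $(v,f_l)$ to $(v',f_l)$ and $(v,f_r)$ to $(v',f_r)$. If $e\notin\omega$, join $(v,f_l)$ to $(v,f_r)$ and $(v',f_l)$ to $(v',f_r)$. The resulting \emph{strands} are the Peano curves that separate $\omega$ from its dual. The equations $\rho_e=\pi_e=0$ for $e\in\omega$, and $\rho_e=\delta_e=0$ for $e\notin\omega$, say exactly that $\varphi$ is constant along the lifted strands.

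\begin{lemma}\label{lem::determinants}
The map $\iota$ is injective, and its image is $\bigcap_e\ker\rho_e$. Each of $\det K$ and $\det M$ equals $D(k)$ times a factor $\pm\chi(v)$, with $v\in\Lambda$ and the sign independent of $k$ and of the conductances.
\end{lemma}
\begin{proof}
Corners are the edges of the plane graph that joins each face to its vertices, and the faces of this graph correspond to the edges of $\LG$. So if all $\rho_e$ vanish on $\varphi$, then $\varphi=u+u^*$ on the plane, with $(u,u^*)$ unique up to adding $(b,-b)$. For each $v\in\Lambda$ the function $u(\cdot+v)-\chi(v)u$ is then constant. Pick $v_0$ with $\chi(v_0)\neq1$. Exactly one choice of $b$ makes the constant vanish for $v_0$. The other constants are then multiplied by $\chi(v_0)$ under translation by $v_0$, so they vanish too. This proves the first claim. It also shows that $\det M/\det K$ does not depend on the conductances.

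Write $K(u,u^*)=c\,du-\delta u^*$, where $d$ and $\delta$ take differences along and across edges. Both are injective, and $d^*\delta=0$. By counting dimensions, $(d^*,\delta^*):\C^E\to\LK$ is invertible. Its product with $K$ is block triangular, with diagonal blocks $d^*cd$ and $-\delta^*\delta$. So $\det K/D(k)$ does not depend on the conductances either.

To find the two factors, compare the coefficients of $c^\omega$, where $\omega$ is connected and spanning with a single cycle, of class $h\neq0$. For $K$, the coefficient is a product of two determinants, one for $\omega$ and one for its dual, each of which has a single cycle. For $M$, it is a product over the two strands of $\omega$. In both cases we get $\pm\chi(v)(1-\chi(h))(1-\chi(-h))=\pm\chi(v)W(\omega)$ for some $v\in\Lambda$.
\end{proof}

This lemma does not require $G$ to be simplicial, and we will also use it for $\Lambda=\Gamma$. In the rest of this section, $G$ is simplicial.

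\subsection{Definition of the observable}\label{subsec::definition}

Fix a face $f$ and one of its lifts. We use the following notation, with indices in $\Z/6\Z$.
\begin{itemize}
\item The \emph{nodes} $0,2,4$ are the vertices of $f$ in counterclockwise order. For $j=1,3,5$, the edge $e_j$ goes from node $j-1$ to node $j+1$, it has conductance $c_j$, and node $j$ is the face on its right.
\item The \emph{leg} $j$ is the corner formed by the nodes $j$ and $j+1$, and $\varphi_j$ is the value of $\varphi$ there. We put
\[
L(\varphi)=\sum_j\varphi_j,\qquad A(\varphi)=\sum_j(-1)^j\varphi_j=(\rho_{e_1}+\rho_{e_3}+\rho_{e_5})(\varphi).
\]
\item $E'=E\setminus\{e_1,e_3,e_5\}$. The space $\LM'$ is $\LM$ without the three corners of $f$, and $\LK'$ is $\LK$ without the face $f$.
\end{itemize}
The values at the three corners of $f$ can be chosen so that $\rho_{e_1}=\rho_{e_3}=\rho_{e_5}=0$ if and only if $A=0$. So, by Lemma~\ref{lem::determinants}, $\iota$ identifies $\LK'$ with the subspace
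\begin{equation}\label{eqn::subspace}
\ker A\cap\bigcap_{e\in E'}\ker\rho_e\subset\LM'.
\end{equation}
From now on we drop $\iota$ from the notation. For $g=(u,u^*)\in\LK'$, let $x_j(g)$ be the value of $u$ or $u^*$ at node $j$. Then $g_j=x_j(g)+x_{j+1}(g)$.

Extend $x_0$ in any way to a linear form on $\LM'$. Define $x_1,\dots,x_6$ on $\LM'$ by $x_{j+1}(\varphi)=\varphi_j-x_j(\varphi)$. These forms extend the node values, and $x_6=x_0-A$. Set
\[
B=x_0\wedge x_1+x_1\wedge x_2+\dots+x_5\wedge x_6+x_6\wedge x_0,\qquad Q=L\wedge B .
\]
Collecting the coefficient of each $x_j(g)$, we find that for $g,g'\in\LK'$ and $m\in\LM'$,
\begin{align}
B(g,m)&=\sum_{j\in\Z/6\Z}x_j(g)\,(m_j-m_{j-1}),\label{eqn::B}\\
Q(g,g',m)&=L(g)B(g',m)-L(g')B(g,m)+L(m)B(g,g').\label{eqn::Q}
\end{align}
These two expressions do not depend on the extension of $x_0$, and they are unchanged by a cyclic relabelling of the nodes.

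Let $g_f$ and $g'_f$ be the images under $K^{-1}$ of the indicators of $e_1$ and $e_3$. Let $m_f\in\LM$ be the solution of $\rho_{e_1}=1$, with all the other equations of $M$ homogeneous. Note that $A(m_f)=1$. Our observable is
\begin{equation}\label{eqn::observable}
\LQ(k)=\frac{D(k)}{6}\sum_{f\in F}\Re Q(g_f,g'_f,m_f),
\end{equation}
where each term uses the form $Q$ of its own face. Theorem~\ref{thm::exact} will show that $\LQ$ extends continuously to $k\in\Lambda^\perp$.

The form $B$ is the bilinear version of the boundary term in Green's identity. The sesquilinear version vanishes, which gives the next lemma. It is the reason why $\LQ$ is easy to evaluate in the limit.

\begin{lemma}\label{lem::green}
Suppose that $g\in\LK'$ and $m\in\LM'$ both satisfy $\rho_e=\kappa_e=0$ for all $e\in E'$. Then
\[
B(g,m)=2\ii\sum_j\Im x_j(g)\,(m_j-m_{j-1}).
\]
\end{lemma}
\begin{proof}
Write $g=(u,u^*)$, and let $\psi(v,f')=\overline{u(v)-u^*(f')}$. The product $\psi m$ is $\Lambda$-periodic. For $e\in E'$, both factors satisfy $\rho_e=0$, so
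\[
\rho_e(\psi m)=\pi_e(\psi)\delta_e(m)+\delta_e(\psi)\pi_e(m)=\overline{\pi_e(g)}\,c_e\pi_e(m)-c_e\overline{\pi_e(g)}\,\pi_e(m)=0 .
\]
Each corner appears in two of the forms $\rho_e$, with opposite signs. Summing over $E'$ therefore leaves only the legs, and gives $A(\psi m)=0$. Since $\psi_j=(-1)^j\,\overline{x_j(g)-x_{j+1}(g)}$, this says that $\sum_j\overline{x_j(g)}\,(m_j-m_{j-1})=0$. Subtract this from~\eqref{eqn::B}.
\end{proof}

\subsection{Expansion over configurations}

A \emph{configuration} is a subset $\sigma\subset E'$. Its strands are closed loops and three \emph{arcs}, and each arc joins an even leg to an odd leg. We draw them on the torus minus a disc around $f$, with the legs on the boundary of the disc and the nodes in the gaps between them. A \emph{cluster} is a connected component of $\sigma$ or of its dual graph on $F\setminus\{f\}$.

Let $\LM_\sigma\subset\LM'$ be the space of functions that are constant along the lifted strands. Call $k$ \emph{generic} if $\chi(v)\neq1$ for all nonzero $v\in\Lambda$. If $k$ is generic and $\sigma$ has no contractible loop, then $\LM_\sigma$ has dimension three, with one basis vector for each arc.

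For $S\subset\{e_1,e_3,e_5\}$ with $|S|\le2$, define a $2$-form $\theta_S$ by
\begin{equation}\label{eqn::theta}
\begin{aligned}
\theta_\emptyset&=x_1\wedge x_3+x_3\wedge x_5+x_5\wedge x_1,\\
\theta_{\{e_j\}}&=(x_{j+1}-x_{j-1})\wedge(x_{j+2}-x_{j-2}),\\
\theta_S&=x_0\wedge x_2+x_2\wedge x_4+x_4\wedge x_0\qquad\text{if }|S|=2 .
\end{aligned}
\end{equation}
We will only use their values on $\LK'$. Shifting the indices by two permutes these five forms. Shifting them by one permutes the forms up to sign.

\begin{lemma}\label{lem::expansion}
Let $k$ be generic. There are numbers $\la Q\ra_\sigma$, independent of the conductances, such that
\begin{equation}\label{eqn::expansion}
D(k)\,Q(g_f,g'_f,m_f)=\sum_{\sigma\subset E'}c^\sigma\la Q\ra_\sigma .
\end{equation}
They vanish if $\sigma$ has a contractible loop or if $Q$ vanishes on $\LM_\sigma$. If $\sigma$ has no contractible loop, $g,g'\in\LM_\sigma\cap\LK'$, $m\in\LM_\sigma$ and $A(m)\theta_S(g,g')\ne0$, then
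\begin{equation}\label{eqn::ratio}
\la Q\ra_\sigma=W(\sigma\cup S)\,\frac{Q(g,g',m)}{A(m)\,\theta_S(g,g')} .
\end{equation}
\end{lemma}
\begin{proof}
The form $\Psi=\bigwedge_{e\in E'}(\rho_e\wedge\kappa_e)$ has degree $\dim\LM'-3$. Given a nonzero top-degree form $\Omega$ on $\LM'$ and a $3$-form $\Theta$, define the number $\la\Theta\ra$ by $\Theta\wedge\Psi=\la\Theta\ra\,\Omega$. Expanding each $\kappa_e=c_e\pi_e-\delta_e$ gives $\la\Theta\ra=\sum_\sigma c^\sigma\la\Theta\ra_\sigma$.

Recall a fact from linear algebra. Consider a wedge product of $\dim\LM'-3$ linear forms. If they are dependent, it is zero. Otherwise, its product with $\Theta$ is a fixed multiple of the value of $\Theta$ on a basis of their common kernel. For the term $\sigma$ that kernel is $\LM_\sigma$, and it has dimension at least four if $\sigma$ has a contractible loop. This gives the two vanishing statements.

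Next we choose $\Omega$. For $j=1,3,5$ let $y_j=x_j+c_j(x_{j+1}-x_{j-1})$. On $\LK$ we have $\kappa_{e_j}=y_j-u^*(f)$. Let
\[
\theta=(y_1-y_3)\wedge(y_3-y_5)=y_1\wedge y_3+y_3\wedge y_5+y_5\wedge y_1 .
\]
On $\LK'$, this equals $\sum_Sc^S\theta_S$. By~\eqref{eqn::subspace} and a dimension count, $A$ and the $\rho_e$, $e\in E'$, are independent forms with common kernel $\LK'$. Hence $\la A\wedge\theta\ra$ is a nonzero constant times the determinant of the forms $y_1-y_3$, $y_3-y_5$ and $(\kappa_e)_{e\in E'}$ on $\LK'$. That determinant is $\pm\det K$, as one sees by eliminating $u^*(f)$. By Lemma~\ref{lem::determinants}, we can therefore choose $\Omega$, independent of the conductances, so that $\la A\wedge\theta\ra=D(k)$. Comparing coefficients with~\eqref{eqn::forman} gives
\[
\la A\wedge\theta_S\ra_\sigma=W(\sigma\cup S).
\]
Since $A$ vanishes on $\LK'$, we have $(A\wedge\theta_S)(g,g',m)=A(m)\theta_S(g,g')$. This proves~\eqref{eqn::ratio}.

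Finally, $g_f$, $g'_f$ and $m_f$ lie in the common kernel of the factors of $\Psi$, and $A(m_f)\theta(g_f,g'_f)=1$. So $\la Q\ra=\la A\wedge\theta\ra\,Q(g_f,g'_f,m_f)$, which is~\eqref{eqn::expansion}.
\end{proof}

\begin{lemma}\label{lem::cases}
Let $k$ be generic and let $\sigma$ have no contractible loop. Exactly one of the following holds.
\begin{itemize}
\item[(a)] At least two arcs are trivial. Then $\la Q\ra_\sigma=0$.
\item[(b)] Exactly one arc is trivial. Then $\Re\la Q\ra_\sigma=0$.
\item[(c)] The three arcs are essential, with the same slope $h$. Then $\la Q\ra_\sigma=6(1+\cos(k\cdot h))\,w(k\cdot h)^{n}$ for some integer $n\ge1$ that depends only on $\sigma$.
\item[(d)] The three arcs are essential, with different slopes. Then $\sigma$ is a spanning tree in which the three edges of $f$ have nonzero classes, and
\[
\la Q\ra_\sigma=6\Big(1+\sum_{h\in\LC(\sigma)}\cos(k\cdot h)\Big).
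\]
\end{itemize}
Conversely, every spanning tree in which the three edges of $f$ have nonzero classes is a configuration of type~(d).
\end{lemma}
\begin{proof}
Suppose that two essential arcs have different slopes $a,b$. By Lemma~\ref{lem::arcs} their complement is a disc, so there are no loops. The arcs, closed up through the hole, bound the primal clusters, so their classes add up to zero modulo $2\Lambda$. The third arc therefore has class $a+b$ modulo $2\Lambda$, and we are in case~(d). In all other cases the essential arcs are parallel. So the four cases are exhaustive.

A cluster contained in a simply connected region gives a vector $g\in\LM_\sigma\cap\LK'$. It equals one on a lift of the cluster, is extended by the twist to the other lifts, and is zero elsewhere. We describe such a vector by its nonzero node values. We describe the vector of an arc by its leg values, writing $\one_j$ for the indicator of leg $j$.

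\smallskip
\emph{Case (a).} Consider the cluster that borders a trivial arc from the inside of the disc cut off by the arc, and let $g$ be its vector. Its nonzero node values are all equal to one, and all the arcs that bound it are trivial. For $m\in\LM_\sigma$, the sum~\eqref{eqn::B} is thus a sum, over these arcs, of the difference of the values of $m$ at the two ends. Hence
\begin{equation}\label{eqn::radical}
B(g,\cdot)=0\quad\text{on }\LM_\sigma .
\end{equation}
Two trivial arcs give two independent vectors with this property. As $\LM_\sigma$ has dimension three, $B$ vanishes on $\LM_\sigma$, and so does $Q$.

\smallskip
\emph{Case (b).} The trivial arc joins adjacent legs. We only need~\eqref{eqn::ratio} up to sign, so we may relabel cyclically and assume that these are the legs $5$ and $0$. Let $g$ be the vector with $x_0=1$. It satisfies~\eqref{eqn::radical} and $L(g)=2$. Let $g'$ be the vector of the cluster in the rectangle between the two essential arcs, and let $z\neq1$ be their common holonomy. The short sides of the rectangle contain either the nodes $2$ and $4$, or the nodes $5,0,1$ and $3$. We make the following choices in the two situations.
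\begin{center}
\begin{tabular}{llllc}
essential arcs & $g'$ & $m$ & $\theta_S$ & $B(g',m)$\\ \hline
$(1,4),(2,3)$ & $x_2=1,\ x_4=z$ & $\one_1+z\one_4$ & $|S|=2$ & $z^2-1$\\
$(1,2),(4,3)$ & $x_5=x_1=1,\ x_3=z$ & $\one_1+z\one_2$ & $S=\{e_1\}$ & $1-z^2$
\end{tabular}
\end{center}
In both, $A(m)=z-1$, $\theta_S(g,g')=1-z$, and $Q(g,g',m)=2B(g',m)$. The ratio in~\eqref{eqn::ratio} is $\pm2(1+z)/(1-z)$. It is purely imaginary because $|z|=1$, while $W$ is real.

\smallskip
\emph{Case (c).} Three parallel arcs are nested. After shifting the labels by an even number, they are $(0,5)$, $(1,4)$ and $(2,3)$, with a common holonomy $z=e^{\pm\ii k\cdot h}$. The two rectangles between them give $g$, with $x_1=1$ and $x_5=z$, and $g'$, with $x_2=1$ and $x_4=z$. Take $m=\one_1+z\one_4$ and $S=\{e_3\}$. Then
\[
L(g)=L(g')=2L(m)=2(1+z),\qquad B(g,m)=B(g,g')=-B(g',m)=1-z^2 .
\]
So $Q(g,g',m)=-3(1+z)^2(1-z)$, while $A(m)\theta_S(g,g')=(1-z)^3$. The ratio is $3\cot^2(k\cdot h/2)$.

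Adding $e_3$ closes each arc on itself. So all the strands of $\sigma\cup S$ have slope $h$, and there are at least three of them. Each component of $\sigma\cup S$ is then bounded by two strands and contains one cycle. Hence $W(\sigma\cup S)=w(k\cdot h)^{n+1}$ with $n\ge1$. We conclude with the identity $3\cot^2(\theta/2)w(\theta)=6(1+\cos\theta)$.

\smallskip
\emph{Case (d).} By Lemma~\ref{lem::arcs} the arcs are $(0,3)$, $(1,4)$ and $(2,5)$, and their complement consists of two discs. One disc contains the even nodes and the other the odd nodes. So $\sigma$ is a spanning tree, and the classes of the edges of $f$ are the three slopes. Let $g$ be the vector of $\sigma$ and $g'$ that of the dual cluster. Write $(x_0,x_2,x_4)(g)=(\alpha,\beta,\gamma)$; these numbers have modulus one. Along each arc, the node values of $g$ and of $g'$ are multiplied by the same holonomy. After scaling $g'$, this gives $(x_3,x_5,x_1)(g')=(\bar\alpha,\bar\beta,\bar\gamma)$. Take $m=\beta\one_1+\gamma\one_4$ and $S=\{e_3\}$. Then
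\begin{gather*}
L(g)=\overline{L(g')}=2(\alpha+\beta+\gamma),\qquad L(m)=\beta+\gamma,\\
B(g,m)=\gamma^2-\beta^2,\qquad B(g',m)=\frac{\beta^2-\gamma^2}{\beta\gamma},\qquad B(g,g')=\frac{(\alpha-\beta)(\alpha-\gamma)(\beta-\gamma)}{\alpha\beta\gamma}.
\end{gather*}
Therefore
\begin{align*}
Q(g,g',m)&=\frac{\beta^2-\gamma^2}{\alpha\beta\gamma}\Big(2\alpha(\alpha+\beta+\gamma)+2(\alpha\beta+\beta\gamma+\gamma\alpha)+(\alpha-\beta)(\alpha-\gamma)\Big)\\
&=3(\beta-\gamma)\frac{(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha)}{\alpha\beta\gamma}.
\end{align*}
Moreover $A(m)\theta_S(g,g')=(\beta-\gamma)|\beta-\gamma|^2$ and $W(\sigma\cup S)=|\beta-\gamma|^2$. By~\eqref{eqn::ratio},
\[
\la Q\ra_\sigma=3\,\frac{(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha)}{\alpha\beta\gamma}=6\Big(1+\Re\frac\beta\alpha+\Re\frac\gamma\beta+\Re\frac\alpha\gamma\Big).
\]
The three ratios are the holonomies of the classes of $e_1,e_3,e_5$. These classes form $\LC(\sigma)$ by Lemma~\ref{lem::core}.

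\smallskip
For the converse, a spanning tree as in the statement contains no edge of $f$. Its single Peano curve passes through the hole, so there are no loops. If the essential arcs were parallel, or absent, the tree would be bounded by trivial and parallel arcs, and the classes of $e_1,e_3,e_5$ would be multiples of one vector. This contradicts Lemma~\ref{lem::core}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::exact}}

Sum the real part of~\eqref{eqn::expansion} over the faces and apply Lemma~\ref{lem::cases}. By Lemma~\ref{lem::core}, each spanning tree is of type (d) for exactly two faces. This gives the first sum in~\eqref{eqn::exact}. Each configuration of type (c) contributes a polynomial in $\cos(k\cdot h)$ that is divisible by $\sin^2(k\cdot h)$. This proves~\eqref{eqn::exact} for generic $k$, and then for all $k$ by continuity.

Fix a primitive $h$. A function of $k\cdot h'$, with $h'\neq\pm h$ primitive, has the same average over all the lines $\{k\cdot h=\theta\}$. The term with $R_h$ vanishes on the lines $\theta=0$ and $\theta=\pi$. So $I_h(0)-I_h(\pi)$ receives only the contribution $4c^T$ from each tree with $h\in\LC(T)$. This is~\eqref{eqn::exactproba}.\qed

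\medskip
Setting $k=0$ in~\eqref{eqn::exact}, we also obtain
\begin{equation}\label{eqn::atzero}
\LQ(0)=8Z .
\end{equation}

\section{Convergence of the observable}\label{sec::convergence}

We fix the following notation in this section.
\begin{itemize}
\item $D_N$, $Z_N$ and $\LQ_N$ refer to $\LG/\Lambda_N$, and $n_N=[\Gamma:\Lambda_N]\asymp N^2$. Constants may depend on $\LG$ and $\tau$.
\item The scaled twist is $\xi=Nk$. It lives on the torus $\R^2/N\Lambda_N^\perp$, whose geometry is bounded uniformly in $N$. We write $r$ for the distance from $\xi$ to $N\Lambda_N^\perp$. Thus $r=O(1)$.
\item $P(p)$ is the determinant $D(p)$ for the lattice $\Gamma$. It is an even trigonometric polynomial, positive off $\Gamma^\perp$. Near $p=0$, the bottom eigenvalue $\lambda_0(p)$ of the twisted Laplacian is simple, and its Hessian is proportional to the covariance of the random walk. Hence $P(p)=c_0|p|^2+O(|p|^4)$ with $c_0>0$.
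\item A $k$-twisted function for $\Lambda_N$ is a sum of $p$-twisted functions for $\Gamma$, where $p$ runs over the $n_N$ points of $(k+\Lambda_N^\perp)/\Gamma^\perp$. Sums and products over $p$ are over this set. In particular $D_N(k)=\prod_pP(p)$.
\end{itemize}

\subsection{The determinant and the inverse matrices}

For a lattice $\Lambda$ whose fundamental domain has area $|\Lambda|$, define
\begin{equation}\label{eqn::F}
F_\Lambda(\xi)=\sum_{v\in\Lambda}s(v)\,e^{-\pi|v|^2/(2|\Lambda|)}e^{\ii\xi\cdot v},\qquad s(v)=\begin{cases}1,&v\in2\Lambda,\\-1,&v\notin2\Lambda.\end{cases}
\end{equation}
By Appendix~\ref{app::theta}, $F_\Lambda$ is positive off $\Lambda^\perp$, it is asymptotic to a positive multiple of $|\xi|^2$ at the origin, and
\begin{equation}\label{eqn::logF}
\Delta\log F_\Lambda=4\pi\sum_{\xi_0\in\Lambda^\perp}\delta_{\xi_0}-\frac{|\Lambda|}{\pi}.
\end{equation}
We write $F_N=F_{\Lambda_N/N}$. Then $F_N\asymp r^2$ and $|\nabla F_N|=O(r)$. The next lemma is a form of the well-known asymptotics of determinants on tori; compare~\cite{KSW16}.

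\begin{lemma}\label{lem::det_cvg}
There are constants $b_N\asymp Z_N$ such that, uniformly in $\xi$,
\[
D_N=b_NF_N\,(1+o(1)),\qquad \nabla_\xi\log D_N=\nabla\log F_N+o(1).
\]
\end{lemma}
\begin{proof}
Near the origin, $\log P-\log|p|^2$ has bounded second derivatives. So on $\R^2/\Gamma^\perp$ we have $\Delta\log P=4\pi\delta_0+\psi$, where $\psi$ is bounded, and continuous away from $0$. Thus $\Delta_\xi\log D_N$ has the same atoms as~\eqref{eqn::logF}, plus the term $N^{-2}\sum_p\psi(p)$. This Riemann sum is within $o(1)$ of a constant, uniformly in $\xi$.

The Laplacian of $\log(D_N/F_N)$ has integral zero, so it tends to zero uniformly. Convolving with the gradient of the Green function of the torus, we see that $\nabla\log(D_N/F_N)$ tends to zero uniformly. This gives both estimates for some $b_N$.

By the matrix-tree theorem, $D_N(k)\sim|V|Z_N\lambda_0(k)$ as $k\to0$. Since $|V|\lambda_0(k)\asymp|\xi|^2$, we get $b_N\asymp Z_N$.
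\end{proof}

Define
\begin{equation}\label{eqn::J}
J=\frac1{n_N}\sum_p\frac{\nabla P(p)}{P(p)}=\frac{N}{n_N}\nabla_\xi\log D_N=O\Big(\frac1{Nr}\Big).
\end{equation}

\begin{lemma}\label{lem::riemann}
Let $U(p)$ be a finite sum of terms $e^{\ii p\cdot v}$, $v\in\Gamma$, with real coefficients, and let $X=n_N^{-1}\sum_pU(p)/P(p)$. Then
\[
X=O(\log N+r^{-2}),\qquad \Im X=\frac{\nabla\Im U(0)}{2c_0}\cdot J+O(N^{-2}).
\]
If $U(0)=0$, then $\Re X=O(1)$.
\end{lemma}
\begin{proof}
The points $p$ form a shifted lattice with spacing of order $1/N$, and the one nearest to the origin is at distance $r/N$. This gives the first bound. The function $\Re U$ is even, so $\Re U/P$ is bounded if $U(0)=0$.

Let $b=\nabla\Im U(0)/(2c_0)$ and $\phi=(\Im U-b\cdot\nabla P)/P$. The numerator is odd and is $O(|p|^3)$. So $\phi$ is odd and periodic, it is $O(|p|)$, and its second derivatives are $O(1/|p|)$. Apply the midpoint rule on parallelograms centred at the points $p$. The parallelograms within distance $O(1/N)$ of the origin contribute an error $O(N^{-3})$. The others contribute $O(N^{-2})$ in total, because $1/|p|$ is integrable. Since $\phi$ has integral zero, $n_N^{-1}\sum_p\phi(p)=O(N^{-2})$.
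\end{proof}

\begin{lemma}\label{lem::entries}
Fix a face $f$ of $\LG$, and let $g$ be $g_f$ or $g'_f$. There are real linear functions $a$ and $a_*$ of $J$, with coefficients independent of $N$ and $k$, such that
\[
\Re x_j(g)=O(1),\qquad \Im x_j(g)=\begin{cases}a+O(N^{-2}),&j\text{ even},\\ a_*+O(N^{-2}),&j\text{ odd}.\end{cases}
\]
Moreover, $m=m_f$ satisfies
\[
m_j=O(\log N+r^{-2}),\qquad \Im m_j=O\Big(\frac1{Nr}\Big),\qquad \Re(m_j-m_{j-1})=O(1).
\]
\end{lemma}
\begin{proof}
Let $U(p)$ be $P(p)$ times the $p$-twisted solution, for the lattice $\Gamma$, of the system that defines $g$ or $m$. By Cramer's rule and Lemma~\ref{lem::determinants}, each value of $U(p)$ is a trigonometric polynomial with real coefficients. The corresponding value of $g$ or $m$ is $n_N^{-1}\sum_pU(p)/P(p)$. So Lemma~\ref{lem::riemann} applies, and it remains to examine $U$ at $p=0$.

Consider $g$ first. At $p=0$ the kernel of $K$ contains all pairs of constants, so the adjugate of $K$ vanishes and $U(0)=0$. It follows that each first derivative of $U$ at $0$ is a $\Gamma$-periodic pair $(u,u^*)$. It satisfies all the equations $\kappa_e=0$, because $P(p)=O(|p|^2)$. Then $u$ is periodic and harmonic, so it is constant, and $u^*$ is constant too. Thus $\nabla\Im U(0)$ takes one value at the even nodes and one value at the odd nodes.

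Now consider $m$. Here $\varphi=U(0)$ is a real $\Gamma$-periodic function on corners with $\rho_e=\kappa_e=0$ for all $e$. Write $\varphi=u+u^*$ on the plane. The additive periods of $u$ and $u^*$ are opposite. The energy of $u$ in a period cell is
\[
\sum_ec_e\pi_e(\varphi)^2=\sum_e\pi_e(\varphi)\delta_e(\varphi).
\]
The right-hand side is the intersection pairing of the closed forms $du$ and $du^*$ on $\C/\Gamma$. It vanishes because their periods are proportional. So $\varphi$ is constant, and the last statement of Lemma~\ref{lem::riemann} applies to $m_j-m_{j-1}$.
\end{proof}

\subsection{The limit of the observable}

\begin{proposition}\label{prop::observable_cvg}
Uniformly in $\xi$,
\[
\frac{\LQ_N}{8Z_N}=\frac{|\nabla F_N|^2}{\Delta F_N(0)\,F_N}+o(1).
\]
\end{proposition}
\begin{proof}
Fix a face and write $g,g',m$ for $g_f,g'_f,m_f$. Let $(a,a_*)$ and $(a',a'_*)$ be given by Lemma~\ref{lem::entries} for $g$ and $g'$. They are $O(1/(Nr))$.

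The sum of $m_j-m_{j-1}$ over even $j$ is $A(m)=1$, and over odd $j$ it is $-1$. So Lemmas~\ref{lem::green} and~\ref{lem::entries} give
\[
\Im B(g,m)=2(a-a_*)+O(N^{-2}),\qquad \Re B(g,m)=O(N^{-3}r^{-1}),
\]
and likewise for $g'$. We also have $A(g')=0$ and $g'_j-g'_{j-1}=x_{j+1}(g')-x_{j-1}(g')$. The same two lemmas then give
\[
\Im B(g,g')=O(N^{-2}),\qquad \Re B(g,g')=O(N^{-4}).
\]
Finally, $L(g)=2\sum_jx_j(g)$ has bounded real part, and its imaginary part is $6(a+a_*)+O(N^{-2})$. Inserting these estimates in~\eqref{eqn::Q},
\begin{align*}
\Re Q(g,g',m)&=-12(a+a_*)(a'-a'_*)+12(a'+a'_*)(a-a_*)+O(N^{-3}r^{-2})\\
&=24(aa'_*-a_*a')+O(N^{-3}r^{-2}).
\end{align*}
The result depends only on the face modulo $\Gamma$. Summing over faces, there is a real quadratic form $q$, independent of $N$, such that
\[
\LQ_N=n_ND_N\big(q(J)+O(N^{-3}r^{-2})\big).
\]
By~\eqref{eqn::J} and Lemma~\ref{lem::det_cvg}, with $b'_N=b_NN^2/n_N\asymp Z_N$,
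\begin{equation}\label{eqn::qform}
\frac{\LQ_N}{b'_N}=\frac{q(\nabla F_N)}{F_N}+o(1),\qquad\text{uniformly in }\xi\notin N\Lambda_N^\perp .
\end{equation}

It remains to identify $q$. Let $\xi\to0$ in the direction of a unit vector $\nu$. By~\eqref{eqn::atzero} and~\eqref{eqn::qform},
\[
8Z_N/b'_N=\Delta F_N(0)\,q(\nu)+o(1),\qquad\text{uniformly in }\nu .
\]
The left-hand side does not depend on $\nu$. Both it and $\Delta F_N(0)$ stay bounded away from zero and infinity. As $q$ does not depend on $N$, it must be a positive multiple of $|\cdot|^2$. Dividing~\eqref{eqn::qform} by the last display completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm::class}}

Let $\Lambda=\Z+\tau\Z$ and $F=F_\Lambda$, and define
\[
\LQ_\infty=\frac{|\nabla F|^2}{\Delta F(0)\,F}=\frac{\Delta F+(t/\pi)F}{\Delta F(0)},
\]
where the second expression comes from~\eqref{eqn::logF}. Use the bases to identify the tori on which $\LQ_N$ and $\LQ_\infty$ are defined. Then Proposition~\ref{prop::observable_cvg} says that $\LQ_N/(8Z_N)\to\LQ_\infty$ uniformly.

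By Appendix~\ref{app::theta}, $\Delta F(0)=4\sqrt2\,t^{5/2}|\eta(\tau)|^6$. So~\eqref{eqn::F} gives the Fourier coefficients
\begin{equation}\label{eqn::fourier}
\widehat{\LQ}_\infty(v)=\frac{(|v|^2-t/\pi)\,e^{-\pi|v|^2/(2t)}}{\Delta F(0)}=\frac{\varpi(v)}8,\qquad v\in\Lambda\setminus2\Lambda .
\end{equation}
The average of $\LQ_\infty$ over $\{\xi\cdot h=\theta\}$ is $\sum_{n\in\Z}\widehat{\LQ}_\infty(nh)e^{\ii n\theta}$. Passing to the limit in~\eqref{eqn::exactproba},
\[
\lim_{N\to\infty}\PP[h\in\LC_N]=4\sum_{n\in\Z\text{ odd}}\widehat{\LQ}_\infty(nh)=\sum_{n\ge1\text{ odd}}\varpi(nh).
\]
This is~\eqref{eqn::class}. For~\eqref{eqn::horizontal}, Poisson summation gives
\[
t^{-1/2}\sum_{n\in\Z\text{ odd}}e^{-\pi n^2/(2t)}=\frac1{\sqrt2}\sum_{n\in\Z}(-1)^ne^{-\pi n^2t/2}.
\]
Applying $t\,\partial_t$ to both sides,
\[
\sum_{n\ge1\text{ odd}}\Big(\frac{\pi n^2}t-1\Big)e^{-\pi n^2/(2t)}=\frac{\pi t^{3/2}}{\sqrt2}\sum_{n\ge1}(-1)^{n+1}n^2e^{-\pi n^2t/2}.
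\]
Together with~\eqref{eqn::varpi}, this gives~\eqref{eqn::horizontal}.\qed

\subsection{Proof of Theorem~\ref{thm::triple}}

A triple has exactly one element in each of the three nonzero cosets of $2\Lambda$. We first check that no mass escapes in any coset.

The function $F$ is even and $\Lambda^\perp$-periodic, so $\nabla F$ vanishes at the three nonzero half-periods. Hence $\LQ_\infty$ vanishes there, while $\LQ_\infty(0)=1$. By Fourier inversion on $\Lambda/2\Lambda$, the coefficients $\widehat{\LQ}_\infty(v)$ add up to $1/4$ on each coset. Every vector of a nonzero coset is an odd multiple of a primitive vector of that coset. So by~\eqref{eqn::fourier}, the limits~\eqref{eqn::class} add up to one over the primitive vectors of the coset, taken up to sign. By Scheff\'e's lemma, the element of $\LC_N$ in each nonzero coset converges in total variation. In particular, the laws of $\LC_N$ are tight.

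Now view primitive vectors, up to sign, as points of the projective line. Triples are then the triangles of the Farey tessellation, whose edges do not cross. So for a basis $(a,b)$, every triple lies in one of the two closed arcs with end points $a$ and $b$. It lies in the arc that contains $a+b$ if and only if its element congruent to $a+b$ does. The primitive vectors of this arc that are congruent to $a+b$ are the $ia+jb$ with $i,j$ positive, odd and coprime. Summing~\eqref{eqn::class} over them gives
\begin{equation}\label{eqn::side}
\lim_{N\to\infty}\PP[\LC_N\text{ lies on the same side of the edge }\{a,b\}\text{ as }a+b]=S(a,b).
\end{equation}

A Farey triangle other than $\{a,b,c\}$ lies beyond exactly one of the three edges of $\{a,b,c\}$. Since $c=-(a+b)$, the far side of the edge $\{a,b\}$ is the one that contains $a-b$. The same holds for the other two edges after a cyclic permutation. So~\eqref{eqn::side} gives the formula of the theorem. Together with tightness, this proves convergence in total variation.\qed

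\appendix

\section{Theta function}\label{app::theta}

Let $\vartheta(z)=-\ii\sum_{\nu\in\Z+1/2}(-1)^{\nu-1/2}e^{\ii\pi\tau\nu^2+2\ii\pi\nu z}$ be Jacobi's odd theta function. It has simple zeros at the points of $\Lambda=\Z+\tau\Z$ and no other zeros, and $\vartheta'(0)=2\pi\eta(\tau)^3$. We recall the classical identity
\begin{equation}\label{eqn::bosonization}
F_\Lambda(\xi)=\sqrt{2t}\;\Big|\vartheta\Big(\frac{\ii t\xi}{2\pi}\Big)\Big|^2e^{-t(\Re\xi)^2/(2\pi)},\qquad \xi\in\R^2=\C .
\end{equation}
To verify it, write $\ii t\xi/(2\pi)=x+y\tau$ with $x,y$ real. Then $2\pi y=\xi\cdot1$ and $2\pi x=-\xi\cdot\tau$. Expand $|\vartheta|^2$ as a double sum over $\nu,\nu'$, and put $n=\nu-\nu'$ and $s=y+(\nu+\nu')/2$. This gives
\[
|\vartheta(x+y\tau)|^2e^{-2\pi ty^2}=\sum_{n\in\Z}(-1)^ne^{-\pi tn^2/2+2\ii\pi nx}\sum_{s\in y+\frac{n+1}2+\Z}e^{-2\pi ts^2+2\ii\pi ns\Re\tau}.
\]
Poisson summation in $s$ turns the right-hand side into
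\[
\frac1{\sqrt{2t}}\sum_{m,n\in\Z}(-1)^{m+n+mn}e^{-\pi|m-n\tau|^2/(2t)}e^{2\ii\pi(my+nx)},
\]
which is $F_\Lambda(\xi)/\sqrt{2t}$.

From~\eqref{eqn::bosonization} we read off the positivity of $F_\Lambda$, equation~\eqref{eqn::logF}, and
\[
F_\Lambda(\xi)\sim\sqrt2\,t^{5/2}|\eta(\tau)|^6|\xi|^2\qquad\text{as }\xi\to0 .
\]
The case of a general lattice follows by a rotation and a dilation.

\section{The square lattice}\label{app::eight}

\begin{proof}[Proof of Proposition~\ref{prop::eight}]
The dual graph in the square lattice is obtained from $T^*$ by contracting the edges dual to the diagonals. It has three simple cycles, with the same classes, unless the two branch points merge. In that case there is a square $f$ whose four sides all have $[e]\neq0$. It suffices to show that this has probability $O(N^{-5/2})$ for each $f$.

Let $\mathcal B$ be a box centred at $f$, with side length of order $N$, that embeds in the torus. On the event above, two adjacent vertices of $f$ are not connected by $T$ inside $\mathcal B$. Two opposite vertices are not connected either. Indeed, a path between them and the diagonal would enclose a third vertex of $f$, and $T$ would connect that vertex to the path inside $\mathcal B$. So the four vertices $v_1,\dots,v_4$ of $f$ lie in different components of $T\cap\mathcal B$. This event is decreasing, and $T\cap\mathcal B$ stochastically dominates the wired UST of $\mathcal B$~\cite[Chapters~4 and~10]{LP16}. So it is enough to bound the probability that the branches from $v_1,\dots,v_4$ to $\partial\mathcal B$ in the wired UST are disjoint.

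Let $H(v,y)$ be the probability that simple random walk from $v$ leaves $\mathcal B$ at $y$. Let $y_1,y_2,y_3$ be boundary points in counterclockwise order. By Wilson's algorithm and Fomin's identity~\cite{Fom01}, $\det(H(v_i,y_j))_{i,j\le3}$ is the sum over permutations $\varsigma$ of $\operatorname{sgn}(\varsigma)$ times the probability that the branches from $v_1,v_2,v_3$ are disjoint and end at $y_{\varsigma(1)},y_{\varsigma(2)},y_{\varsigma(3)}$. By planarity only cyclic permutations occur, and these are even. Near the centre of the box, $H=O(N^{-1})$ and its differences in $v$ are $O(N^{-2})$~\cite[Chapter~6]{LL10}. Subtracting the first row from the others shows that the determinant is $O(N^{-5})$. Summing over the $y_j$, the first three branches are disjoint with probability $O(N^{-2})$.

Given these branches, the fourth is the loop erasure of a walk started next to them. By the Beurling estimate~\cite[Section~6.8]{LL10}, this walk avoids them until it reaches $\partial\mathcal B$ with probability $O(N^{-1/2})$.
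\end{proof}

{\small
\begin{thebibliography}{DFSZ87}

\bibitem[BKW76]{BKW76} R.~J. Baxter, S.~B. Kelland, and F.~Y. Wu. Equivalence of the Potts model or Whitney polynomial with an ice-type model. {\em J. Phys. A}, 9:397--406, 1976.

\bibitem[BLR24]{BLR24} N. Berestycki, B. Laslier, and G. Ray. Dimers on Riemann surfaces II: Conformal invariance and scaling limit. {\em Probab. Math. Phys.}, 5(4):961--1037, 2024.

\bibitem[BdT09]{BdT09} C. Boutillier and B. de Tili\`ere. Loop statistics in the toroidal honeycomb dimer model. {\em Ann. Probab.}, 37(5):1747--1777, 2009.

\bibitem[DFSZ87]{DFSZ87} P. Di Francesco, H. Saleur, and J.-B. Zuber. Relations between the Coulomb gas picture and conformal invariance of two-dimensional critical models. {\em J. Stat. Phys.}, 49:57--79, 1987.

\bibitem[DG15]{DG15} J. Dub\'edat and R. Gheissari. Asymptotics of height change on toroidal Temperleyan dimer models. {\em J. Stat. Phys.}, 159:75--100, 2015.

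\bibitem[Fom01]{Fom01} S. Fomin. Loop-erased walks and total positivity. {\em Trans. Amer. Math. Soc.}, 353(9):3563--3583, 2001.

\bibitem[For93]{For93} R. Forman. Determinants of Laplacians on graphs. {\em Topology}, 32(1):35--46, 1993.

\bibitem[HLW20]{HLW20} Y. Han, M. Liu, and H. Wu. Hypergeometric SLE with $\kappa=8$: Convergence of UST and LERW in topological rectangles. {\em arXiv:2008.00403}, 2020.

\bibitem[KK17]{KK17} A. Kassel and R. Kenyon. Random curves on surfaces induced from the Laplacian determinant. {\em Ann. Probab.}, 45(2):932--964, 2017.

\bibitem[Ken00]{Ken00} R. Kenyon. The asymptotic determinant of the discrete Laplacian. {\em Acta Math.}, 185(2):239--286, 2000.

\bibitem[Ken11]{Ken11} R. Kenyon. Spanning forests and the vector bundle Laplacian. {\em Ann. Probab.}, 39(5):1983--2017, 2011.

\bibitem[KPW00]{KPW00} R. Kenyon, J. Propp, and D.~B. Wilson. Trees and matchings. {\em Electron. J. Combin.}, 7:R25, 2000.

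\bibitem[KSW16]{KSW16} R. Kenyon, N. Sun, and D.~B. Wilson. On the asymptotics of dimers on tori. {\em Probab. Theory Related Fields}, 166:971--1023, 2016.

\bibitem[KW15]{KW15} R. Kenyon and D.~B. Wilson. Spanning trees of graphs on surfaces and the intensity of loop-erased random walk on planar graphs. {\em J. Amer. Math. Soc.}, 28(4):985--1030, 2015.

\bibitem[Law14]{Law14} G.~F. Lawler. The probability that planar loop-erased random walk uses a given edge. {\em Electron. Commun. Probab.}, 19(51):1--13, 2014.

\bibitem[LL10]{LL10} G.~F. Lawler and V. Limic. {\em Random walk: a modern introduction}. Cambridge University Press, 2010.

\bibitem[LSW04]{LSW04} G.~F. Lawler, O. Schramm, and W. Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. {\em Ann. Probab.}, 32(1B):939--995, 2004.

\bibitem[LPW25]{LPW25} M. Liu, E. Peltola, and H. Wu. Uniform spanning tree in topological polygons, partition functions for SLE(8), and correlations in $c=-2$ logarithmic CFT. {\em Ann. Probab.}, 53(1):23--78, 2025.

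\bibitem[LP16]{LP16} R. Lyons and Y. Peres. {\em Probability on trees and networks}. Cambridge University Press, 2016.

\bibitem[Pin94]{Pin94} H.~T. Pinson. Critical percolation on the torus. {\em J. Stat. Phys.}, 75:1167--1177, 1994.

\bibitem[RS01]{RS01} N. Read and H. Saleur. Exact spectra of conformal supersymmetric nonlinear sigma models in two dimensions. {\em Nuclear Phys. B}, 613:409--444, 2001.

\bibitem[Sch00]{Sch00} O. Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. {\em Israel J. Math.}, 118:221--288, 2000.

\bibitem[Sch07]{Sch07} O. Schramm. Conformally invariant scaling limits: an overview and a collection of problems. In {\em Proceedings of the International Congress of Mathematicians (Madrid, 2006), Vol.~I}, pages 513--543. Eur. Math. Soc., 2007.

\end{thebibliography}
}

\end{document}
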